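\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cupl}{\text{\rm cup-length}}

\title{Critical equations with a thin defocusing hole:\\ a short proof and a correction of the cup-length bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the critical equation in $\rn$ whose nonlinearity has coefficient $1$ on a bounded open set $\Omega$ and $-1$ elsewhere. Clapp, Faya and Salda\~na stated that a thin hole in $\Omega$ around a closed submanifold $M$ produces $\cupl(M)$ positive solutions of low energy, the required thinness being independent of $\Omega$. We show that this is false as stated, and we give a short finite-dimensional proof that it is true if the thinness may depend on an upper bound for the diameter of $\Omega$. Under the original hypotheses, the same proof gives one solution, and it gives the full count whenever the solutions are nondegenerate.
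\smallskip

\emph{Key words and phrases:} Critical exponent, indefinite nonlinearity, Coron's problem, cup-length.
\smallskip

\emph{2020 Mathematics Subject Classification:} 35J61, 35B33, 35J20, 58E05.
\end{abstract}

\section{Introduction}

Given a smooth bounded open set $\Omega\subset\rn$, $N\geq 3$, put $Q_\Omega:=\mathds 1_\Omega-\mathds 1_{\rn\sm\Omega}$ and $p:=\frac{2N}{N-2}$. We are interested in the problem
\begin{equation}\label{eq:problem}
-\Delta u+\lambda\mathds 1_\Omega u=Q_\Omega(x)|u|^{p-2}u,\qquad u\in D^{1,2}(\rn),
\end{equation}
mainly for $\lambda=0$. We write $S$ for the best Sobolev constant and $c_\infty:=\frac1NS^{N/2}$.

Coron \cite{c} discovered that a small hole makes the critical Dirichlet problem solvable, and holes of positive dimension were considered by Clapp, Grossi and Pistoia \cite{cgp}. For \eqref{eq:problem}, Clapp, Pistoia and Salda\~na \cite{cps} found a positive solution when a small ball is removed from a fixed set. Clapp, Faya and Salda\~na \cite{cfs} considered a closed smooth submanifold $M$ of $\rn$, a tubular neighborhood $\bar B_RM:=\{x:\dist(x,M)\leq R\}$, and all sets $\Omega$ with
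\begin{equation}\label{eq:hole}
M\cap\overline\Omega=\emptyset\qquad\text{and}\qquad\{x\in\rn:r\leq\dist(x,M)\leq R\}\subset\Omega .
\end{equation}
Let $H^*$ denote singular cohomology over $\mathbb Z_2$, and let $\cupl(M)$ be the least $k$ such that every product of $k$ classes of positive degree in $H^*(M)$ vanishes. Their main result \cite[Theorem 1.3]{cfs} is the following assertion.
\begin{itemize}
\item[$(*)$] \emph{For each $b\in(c_\infty,2c_\infty)$ there is $r\in(0,R)$ such that, for every $\Omega$ satisfying \eqref{eq:hole}, problem \eqref{eq:problem} with $\lambda=0$ has at least $\cupl(M)$ positive solutions with energy in $(c_\infty,b]$.}
\end{itemize}

We do not prove $(*)$ in this generality, because it is false; see Theorem \ref{thm:example}. Our first theorem says what is true. A positive solution $u$ is called \emph{nondegenerate} if $-\Delta h=(p-1)Q_\Omega u^{p-2}h$ has no nontrivial solution $h\in D^{1,2}(\rn)$.

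\begin{theorem}\label{thm:main}
Let $\lambda=0$, let $M$ and $R$ be as above, and let $b>c_\infty$. There are $r\in(0,R)$ and $\kappa>0$ such that the following hold for every $\Omega$ satisfying \eqref{eq:hole}.
\begin{itemize}
\item[$(i)$] Problem \eqref{eq:problem} has a positive solution with energy in $(c_\infty,b]$. If all such solutions are nondegenerate, their number is at least $\dim H^*(M)\geq\cupl(M)$.
\item[$(ii)$] With no nondegeneracy assumption, their number is at least $\cupl(M)$, provided that
\begin{equation}\label{eq:small}
|\bar B_RM\sm\Omega|\,(\diam\Omega)^N\leq\kappa .
\end{equation}
\end{itemize}
\end{theorem}

The hole $\bar B_RM\sm\Omega$ lies in $\bar B_rM$, whose volume tends to $0$ with $r$. So we obtain:

\begin{corollary}\label{cor:main}
For every $L>0$, statement $(*)$ holds for the sets $\Omega$ of diameter at most $L$, with $r$ depending only on $M$, $R$, $b$ and $L$.
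\end{corollary}

The dependence on $L$ cannot be removed. Identify $\R^6$ with the space of $3\times2$ matrices and set
\begin{equation}\label{eq:M}
M:=\{x\in\R^{3\times 2}:x^{T}x=\tfrac12I\}.
\end{equation}
This manifold is diffeomorphic to $SO(3)\cong\R P^3$, so its cup-length is $4$.

\begin{theorem}\label{thm:example}
Let $\lambda=0$, $N=6$, and let $M$ be given by \eqref{eq:M}. There is $b\in(c_\infty,2c_\infty)$ such that, whenever $0<r<R<\frac12$, there is a smooth bounded domain $\Omega$ satisfying \eqref{eq:hole} for which \eqref{eq:problem} has at most three positive solutions with energy at most $b$.
\end{theorem}

The left-hand side of \eqref{eq:small} stays bounded in these examples as $r\to0$. Thus \eqref{eq:small} is optimal up to the value of $\kappa$.

The step that fails in \cite{cfs} is the identification of the cup-length of the inclusion
$$(\bar B_RM,\partial\bar B_RM)\hookrightarrow(\rn,\rn\sm M)$$
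with that of the pair $(\bar B_RM,\partial\bar B_RM)$. As $\rn$ is contractible, the category and the cup-length of this inclusion are at most $1$, so they detect only one solution. We do not know the answer to the following.

\begin{question}
If $\dim M\geq1$, is $(*)$ true with $2$ in place of $\cupl(M)$?
\end{question}

Let us describe the proof of Theorem \ref{thm:main}. The approach in \cite{cfs} requires a Poho\v{z}aev identity, a nonexistence theorem for the half-space, a Struwe-type decomposition of Palais--Smale sequences, a barycenter map and a family of truncated bubbles. We need none of these. Let $\omega(\xi,\eps)$ be the mass that the bubble with center $\xi$ and scale $\eps$ places outside $\Omega$. Wherever $\omega$ is small, one application of the contraction principle, with constants independent of $\Omega$, reduces the energy to a function of $(\xi,\eps)$ that is close to $\omega$. Now, shrinking a bubble that lies well inside $\Omega$ decreases $\omega$. This elementary fact gives compactness. Under \eqref{eq:small} it also keeps the centers in a tube around $M$, where the cup products of $M$ are available.

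The reduction is the classical one of Chang and Yang \cite{cy} and Ambrosetti, Garcia Azorero and Peral \cite{agp}. It was applied to \eqref{eq:problem} in \cite{cps} for a round hole in a fixed set, at a prescribed scale. Here it is carried out at all scales at once, so the shape of the hole is irrelevant. The idea of using the Thom class of $M$ is taken from \cite{cfs}, and the counting argument is that of Lusternik and Schnirelmann.

The other two existence theorems in \cite{cfs} are also derived there from the analysis of blow-up. For completeness we show that they follow directly, as stated, from the classical arguments of \cite{bl,bn,l}. Let $\Lambda_\Omega$ be the infimum of $\int_{\rn}|\nabla u|^2$ over all $u\in D^{1,2}(\rn)$ with $\int_\Omega u^2=1$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.5]{cfs}}]\label{thm:other}
Let $\lambda\in(-\Lambda_\Omega,0]$.
\begin{itemize}
\item[$(i)$] If $N\geq4$ and $\lambda<0$, then \eqref{eq:problem} has a positive solution of least energy.
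\item[$(ii)$] If $\Omega$ is invariant under a closed subgroup $G$ of $O(N)$ whose orbits in $\overline\Omega$ are all infinite, then \eqref{eq:problem} has infinitely many $G$-invariant solutions.
\end{itemize}
\end{theorem}

Section \ref{sec:reduction} contains the reduction, and Section \ref{sec:multiple} completes the proof of Theorem \ref{thm:main}. Theorems \ref{thm:example} and \ref{thm:other} are proved in Sections \ref{sec:example} and \ref{sec:other}, respectively.

\section{The reduced variational problem}\label{sec:reduction}

Until Section \ref{sec:other} we take $\lambda=0$. Let $E:=D^{1,2}(\rn)$, with $\langle u,v\rangle:=\int\nabla u\cdot\nabla v$, and let $K:=\rn\sm\Omega$. The functionals
$$J_\infty(u):=\frac12\|u\|^2-\frac1p\int_{\rn}u_+^p,\qquad J(u):=J_\infty(u)+\frac2p\int_Ku_+^p$$
are of class $\mathcal C^2$ on $E$. The nontrivial critical points of $J$ are the positive solutions of \eqref{eq:problem}, and $J$ is their energy. Indeed, testing with $u_-$ gives $u\geq0$; then $u$ is locally bounded by \cite{bk}, and the strong maximum principle applies.

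We give $\HH:=\rn\times(0,\infty)$ the complete hyperbolic metric, for which
$$D_0:=\eps\partial_\eps,\qquad D_i:=\eps\partial_{\xi_i}\quad(1\leq i\leq N)$$
is an orthonormal frame, and we write $D$ for the gradient. For $z=(\xi,\eps)\in\HH$ the bubble
$$U_z(x):=\Big(\frac{\sqrt{N(N-2)}\,\eps}{\eps^2+|x-\xi|^2}\Big)^{\frac{N-2}2}$$
is a critical point of $J_\infty$ at the level $c_\infty$. The functions $Z_i:=D_iU_z$ satisfy
$$|Z_i|\leq CU_z,\qquad\langle Z_i,Z_j\rangle=g\,\delta_{ij},\qquad\|D_jZ_i\|\leq C,$$
with $C,g>0$ depending only on $N$. Let $T_z$ be their span. We use two standard facts. They are uniform in $z$ because translations and dilations act isometrically on $E$ and transitively on the bubbles.
\begin{itemize}
\item[(B1)] The operator $J_\infty''(U_z)$ has kernel $T_z$ and is invertible on $T_z^\perp$; see \cite{be}.
\item[(B2)] The manifold of bubbles has a tubular neighborhood of some radius $\delta_0>0$. That is, every $u\in E$ at distance $d<\delta_0$ from it can be written uniquely as $U_z+v$ with $v\in T_z^\perp$ and $\|v\|<\delta_0$, and then $\|v\|=d$; cf. \cite[Proposition 7]{bc}.
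\end{itemize}
Define
$$\omega(z):=\int_KU_z^p>0,\qquad W:=\{z\in\HH:\omega(z)<\eta\}.$$

\begin{lemma}\label{lem:reduction}
There are $\delta,\eta_0,C>0$, depending only on $N$, such that the following hold if $\eta\leq\eta_0$.
\begin{itemize}
\item[$(a)$] For each $z\in W$ there is a unique $v_z\in T_z^\perp$ with $\|v_z\|\leq\delta$ and $\nabla J(U_z+v_z)\in T_z$. The map $z\mapsto u_z:=U_z+v_z$ is injective and of class $\mathcal C^1$.
\item[$(b)$] The function $\Phi(z):=\frac p2(J(u_z)-c_\infty)$ is of class $\mathcal C^2$ in $W$, and
\begin{equation}\label{eq:expansion}
|\Phi-\omega|+|D\Phi-D\omega|\leq C\omega^{1+\frac2N}.
\end{equation}
\item[$(c)$] $D\Phi(z)=0$ if and only if $J'(u_z)=0$. In that case $E=\operatorname{span}\{D_ju_z\}\oplus T_z^\perp$, the two summands are orthogonal for the form $J''(u_z)$, and the Hessian of $\Phi$ is $\frac p2J''(u_z)[D_iu_z,D_ju_z]$.
\end{itemize}
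\end{lemma}

\begin{proof}
Write $U=U_z$ and $e:=\omega(z)^{(p-1)/p}$, so that $e^2=\omega^{1+2/N}$. By the H\"older and Sobolev inequalities,
$$\|\nabla J(U)\|\leq Ce,\qquad\|J''(U+v)-J''_\infty(U)\|\leq\|J_\infty''(U+v)-J_\infty''(U)\|+C(\omega^{1/p}+\|v\|)^{p-2}.$$
Let $P$ be the orthogonal projection onto $T_z^\perp$. If first $\delta<\delta_0$ and then $\eta_0$ are chosen small, the map
$$v\mapsto v-J''_\infty(U)^{-1}P\nabla J(U+v)$$
is a $\frac12$-contraction of the closed $\delta$-ball of $T_z^\perp$. Its fixed point $v=v_z$ satisfies $\|v\|\leq Ce$ and, for some numbers $\tau_i$,
\begin{equation}\label{eq:system}
\nabla J(U_z+v)-\sum_i\tau_iZ_i=0,\qquad\langle v,Z_j\rangle=0\quad(0\leq j\leq N).
\end{equation}
The linearization of this system in $(v,\tau)$ has a uniformly bounded inverse, because $PJ''(u_z)$ has one on $T_z^\perp$. Hence $(v,\tau)$ is $\mathcal C^1$ in $z$. Together with (B2), this proves $(a)$.

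Taylor's formula gives $J(u_z)=J(U)+O(e^2)$, that is, $\Phi=\omega+O(e^2)$. Separating the cases $|v|\leq U/2$ and $|v|>U/2$, we see that
\begin{align*}
\big|(U+v)_+^{p-1}-U^{p-1}-(p-1)U^{p-2}v\big|\,|Z_i|&\leq C(U^{p-2}v^2+|v|^p),\\
\big|(U+v)_+^{p-1}-U^{p-1}\big|\,|Z_i|&\leq C(U^{p-1}|v|+|v|^p).
\end{align*}
Integrate the first line over $\rn$ and the second over $K$. Since $J_\infty'(U)=0$ and $J_\infty''(U)Z_i=0$, we get
$$g\tau_i=J'(u_z)Z_i=2\int_KU^{p-1}Z_i+O(e^2)=\tfrac2pD_i\omega+O(e^2).$$
In particular $\tau_i=O(\omega)$. On the other hand, \eqref{eq:system} yields
$$\tfrac2pD_j\Phi=\sum_ia_{ji}\tau_i,\qquad a_{ji}:=\langle D_ju_z,Z_i\rangle=g\,\delta_{ij}-\langle v,D_jZ_i\rangle=g\,\delta_{ij}+O(e).$$
The functions $a_{ji}$ and $\tau_i$ are $\mathcal C^1$, and $\omega e\leq e^2$. This proves $(b)$.

For small $\eta_0$ the matrix $(a_{ji})$ is invertible, which gives the equivalence and the splitting in $(c)$. Differentiating \eqref{eq:system} at a point where $\tau=0$ gives $J''(u_z)D_ju_z\in T_z$, which is the orthogonality. The formula for the Hessian is the chain rule.
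\end{proof}

The sign of $D_0\omega$ is read off from the identity
$$D_0U_z^p=N\,\frac{|x-\xi|^2-\eps^2}{|x-\xi|^2+\eps^2}\,U_z^p.$$
It shows that
\begin{equation}\label{eq:shrink}
D_0U_z^p\geq-NU_z^p\ \text{ everywhere},\qquad D_0U_z^p\geq U_z^p\ \text{ where }|x-\xi|\geq2\eps .
\end{equation}
In particular, $D_0\omega\geq\omega$ whenever $\dist(\xi,K)\geq2\eps$.

\section{Multiple solutions}\label{sec:multiple}

We first choose the constants. None of them depends on $\Omega$. Fix $\eta\leq\eta_0$ so small that
$$c_\infty+\eta\leq b,\qquad \eta<|B_1(0)|\min_{|x|\leq4}U_{(0,1)}^p(x),$$
and that \eqref{eq:expansion} implies
\begin{equation}\label{eq:quarter}
|\Phi-\omega|+|D\Phi-D\omega|\leq\tfrac14\omega\qquad\text{in }W.
\end{equation}
Then fix $\eps_0\in(0,\frac R8)$, and finally $r\in(0,\frac R4)$, such that
\begin{equation}\label{eq:r}
\int_{|x|\geq R/4}U_{(0,\eps_0)}^p<\frac\eta8,\qquad|\bar B_rM|\,\max U_{(0,\eps_0)}^p<\frac\eta8 .
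\end{equation}

Let $\Omega$ satisfy \eqref{eq:hole} and set $c:=\eta/3$. By Lemma \ref{lem:reduction} and \eqref{eq:quarter}, distinct critical points of $\Phi$ in $\{\Phi\leq c\}$ give distinct positive solutions with energy in $(c_\infty,b]$. The set $\{\Phi\leq c\}$ lies in $\{\omega\leq\frac49\eta\}$, so it is closed in $\HH$.

\begin{lemma}\label{lem:ps}
If $\Phi(z_k)\to t\in(0,c]$ and $D\Phi(z_k)\to0$, then $(z_k)$ has a subsequence that converges in $W$. Moreover, there is $a\in(0,\frac c2)$ such that $\Phi(\xi,\eps)>2a$ for all $(\xi,\eps)\in W$ with $\xi\in M$.
\end{lemma}

\begin{proof}
Since $\int_\Omega U_z^p\to0$ as $|z|\to\infty$ and $\eta<\int_{\rn}U_z^p$, the set $W$ is bounded in $\R^{N+1}$. As $\Omega$ is smooth and bounded, there is $\eps_1>0$ such that $K$ is a union of closed balls of radius $\eps$ for each $\eps\leq\eps_1$. If $\eps\leq\eps_1$ and $\dist(\xi,K)<2\eps$, one of these balls lies in $B_{4\eps}(\xi)$, and so $\omega(\xi,\eps)>\eta$.

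Consequently, all points of $W$ outside some compact subset of $\HH$ satisfy $\dist(\xi,K)\geq2\eps$. At such points $\xi\notin M$ and, by \eqref{eq:shrink} and \eqref{eq:quarter}, $D_0\Phi\geq\frac34\omega\geq\frac35\Phi$. Both claims follow.
\end{proof}

Let $\pi(\xi,\eps):=\xi$ and $B:=\bar B_{R/2}M$. The boundary of the cylinder $B\times(0,\eps_0]$ in $\HH$ is
$$\Gamma:=(B\times\{\eps_0\})\cup(\partial B\times(0,\eps_0]).$$
By \eqref{eq:hole}, $K$ is the union of
$$K_{\rm in}:=\bar B_RM\sm\Omega\subset\bar B_rM\qquad\text{and}\qquad K_{\rm out}:=K\sm\bar B_RM,$$
and we have $\dist(B,K_{\rm out})\geq\frac R2$ and $\dist(\partial B,K)\geq\frac R4$. So \eqref{eq:r} gives $\omega<\frac\eta4$ on $\Gamma$, whence $\Phi<\frac5{16}\eta<c$ on $\Gamma$.

\begin{lemma}\label{lem:injective}
Let $\Gamma\subset X\subset W$, and let $A$ be $X\cap\{\Phi<a\}$ or $X\cap\{\Phi\leq a\}$. Then
$$\pi^*:H^*(\rn,\rn\sm M)\to H^*(X,A)$$
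is injective.
\end{lemma}

\begin{proof}
As $\eps\to0$, $\omega\to0$ uniformly on $\partial B\times\{\eps\}$. So $\partial B\times\{\eps_2\}\subset A$ for some $\eps_2<\eps_0$. The restriction of $\pi$ to the pair $(\Gamma\cap\{\eps\geq\eps_2\},\,\partial B\times\{\eps_2\})$ maps it onto $(B,\partial B)$ by collapsing a collar. This map and the inclusion $(B,\partial B)\hookrightarrow(\rn,\rn\sm M)$ induce isomorphisms in cohomology, and their composition factors through $(X,A)$.
\end{proof}

Thom's isomorphism theorem \cite[Theorem 8.1]{ms} provides a class $\theta\in H^*(B,B\sm M)$ such that $\gamma\mapsto\theta\smile\gamma$ is an isomorphism
$$H^*(M)\cong H^*(B)\longrightarrow H^*(B,B\sm M)\cong H^*(\rn,\rn\sm M).$$

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\Phi$ has finitely many critical points in $\{\Phi\leq c\}$.

$(i)$: Decreasing $a$ and $c$ slightly, we may take them to be regular values. Suppose that every positive solution with energy in $(c_\infty,b]$ is nondegenerate; this includes the case in which there is none. By Lemma \ref{lem:reduction}$(c)$, the critical points of $\Phi$ in $\{\Phi\leq c\}$ are nondegenerate. By Lemma \ref{lem:ps} the Morse inequalities \cite[Chapter I]{ch} apply. With Lemma \ref{lem:injective}, they bound the number of critical points from below by
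$$\dim H^*(\{\Phi\leq c\},\{\Phi\leq a\})\geq\dim H^*(M)\geq\cupl(M)\geq1.$$
The second inequality holds because the partial products $1,\gamma_1,\gamma_1\smile\gamma_2,\dots$ of a nonzero product of classes of positive degree are linearly independent.

$(ii)$: \textbf{Step 1:} $D_0\Phi\geq\frac14\omega$ on $\Gamma$ if $\kappa$ is small.

By \eqref{eq:quarter} it suffices to show that $D_0\omega\geq\frac12\omega$. On $\partial B\times(0,\eps_0]$ this follows from \eqref{eq:shrink}. On $B\times\{\eps_0\}$, write $\omega=\omega_{\rm in}+\omega_{\rm out}$ for the integrals over $K_{\rm in}$ and $K_{\rm out}$, and let $d:=\diam\Omega\geq R$. Since $\partial\bar B_RM\subset\Omega$, the convex hull of $\Omega$ contains $\bar B_RM$. Hence $K_{\rm out}\supset\{x:|x-\xi|>d\}$, and
$$\omega_{\rm out}\geq C^{-1}\eps_0^Nd^{-N},\qquad\omega_{\rm in}\leq C\eps_0^{-N}|K_{\rm in}|,$$
with $C=C(N)$. If \eqref{eq:small} holds with $\kappa:=\eps_0^{2N}/((2N+1)C^2)$, then $\omega_{\rm out}\geq(2N+1)\omega_{\rm in}$. So \eqref{eq:shrink} gives $D_0\omega\geq\omega_{\rm out}-N\omega_{\rm in}\geq\frac12\omega$.

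\textbf{Step 2:} A deformation inside the cylinder.

Take a smooth $\chi:W\to[0,1]$, equal to $1$ near $\Gamma$ and supported in $\{D_0\Phi>\frac15\omega\}$. The vector field
$$V:=-(1-\chi)D\Phi-\chi D_0$$
is bounded and of class $\mathcal C^1$, and $-d\Phi(V)\geq\min\{|D\Phi|^2,\frac15\omega\}$. Near $\Gamma$ it fixes $\xi$ and decreases $\eps$. So its forward flow is globally defined on, and preserves,
$$X:=(B\times(0,\eps_0])\cap\{\Phi\leq c\}.$$

Put $X_t:=X\cap\{\Phi<t\}$. For $t\in[2a,c]$, let $O_t$ be a union of disjoint open balls in the cylinder, centered at the critical points in $X$ of level $t$; it is empty if there are none. By Lemma \ref{lem:ps}, at levels near $t$ and outside the concentric balls of half the radius, $\Phi$ decreases at a definite rate along the flow. An orbit that is outside $O_t$ at time $1$ has been outside the smaller balls for a definite time, because $V$ is bounded. Hence, for all small $s>0$,
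\begin{equation}\label{eq:deformation}
\text{the time-one map sends }X_{t+s}\text{ into }X':=X_{t-s}\cup(O_t\cap X).
\end{equation}

\textbf{Step 3:} Counting the critical levels.

Let $A:=X_a$ and regard $\pi$ as a map $(X,A)\to(B,B\sm M)$. For $t\geq a$, let $\ell(t)$ be the least $k\geq0$ such that $\pi^*(\theta\smile\gamma_1\smile\dots\smile\gamma_k)$ vanishes on $(X_t,A)$ for all $\gamma_i\in H^*(B)$ of positive degree. The function $\ell$ is nondecreasing. We have $\ell(2a)=0$, since $\pi(X_{2a})$ misses $M$. By Lemma \ref{lem:injective} and Thom's theorem, $\ell(t)=\cupl(M)$ for $t>c$.

Suppose that $\alpha\in H^*(X,A)$ vanishes on $(X_{t-s},A)$. If $O_t=\emptyset$, then $\alpha$ vanishes on $(X_{t+s},A)$ by \eqref{eq:deformation}. In general, let $\gamma\in H^*(B)$ have positive degree. On $X'$, the class $\alpha$ comes from $H^*(X',X_{t-s})$, and $\pi^*\gamma$ comes from $H^*(X',O_t\cap X)$ because it vanishes on balls. Their product comes from $H^*(X',X')=0$. By \eqref{eq:deformation}, $\alpha\smile\pi^*\gamma$ vanishes on $(X_{t+s},A)$.

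Thus $\ell$ is constant near each regular level in $[2a,c]$ and increases by at most $1$ across each critical level. So there are at least $\cupl(M)$ critical levels.
\end{proof}

\section{A domain with too few solutions}\label{sec:example}

This section contains the proof of Theorem \ref{thm:example}. The domain will be a large annulus minus a thin tube around $M$, tuned so that most of the topology is carried by one degenerate solution.

Here $N=6$ and $p=3$. We replace $u_+^3$ by $u^3$ in $J_\infty$ and $J$, so that both become polynomials. Positive solutions are still critical points of $J$, and Lemma \ref{lem:reduction} holds with the same proof.

We use the stereographic coordinates
$$\hat x:=\frac{(2x,|x|^2-1)}{1+|x|^2}\in\Sp^6,\qquad Y=(y,w):=\frac{(2\xi,|z|^2-1)}{1+|z|^2}\in\R^6\times\R .$$
The map $z\mapsto Y$ identifies $\HH$ with the open unit ball of $\R^7$, and $U_{(0,1)}^3\,dx$ is a multiple of the volume element of $\Sp^6$. Dividing functions by $U_{(0,1)}$ identifies $E$ with $H^1(\Sp^6)$. Then, up to a positive factor in $J$,
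\begin{equation}\label{eq:sphere}
J(u)=\int_{\Sp^6}\Big(\tfrac12|\nabla u|^2+3u^2-2Q_\Omega u^3\Big),\qquad U_Y=\frac{1-|Y|^2}{(1-Y\cdot\hat x)^2}.
\end{equation}

The manifold \eqref{eq:M} lies in the unit sphere of $\R^6$, so it corresponds to $M\times\{0\}\subset\Sp^6$. For small $\rho>0$ and $t\in[\frac18,\frac16]$, let $K$ correspond to the union of
\begin{itemize}
\item the closed geodesic $\rho$-neighborhood of $M\times\{0\}$, and
\item two equal closed caps centered at the poles $(0,\pm1)$, which together make up the fraction $t$ of the spherical volume of the union.
\end{itemize}
Let $\Omega:=\R^6\sm K$, and let $m$ be the value of $\omega$ at $Y=0$. Then $m\asymp\rho^3$, the caps have radius $\asymp\rho^{1/2}$, and $\diam\Omega\asymp\rho^{-1/2}$. Given $0<r<R<\frac12$, the smooth bounded domain $\Omega$ satisfies \eqref{eq:hole} for all small $\rho$, and the left-hand side of \eqref{eq:small} is $\asymp1$.

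The group $O(3)\times O(2)\times O(1)$ acts on $\R^{3\times2}\times\R$ and preserves $K$. By uniqueness, $Y\mapsto u_Y$ is equivariant, so $\Psi:=\Phi/m$ is invariant. In particular, $\Psi$ is even in $y$ and in $w$. Let $\sigma$ be the invariant probability measure on $M\times\{0\}$, let $\delta_\pm$ be the unit masses at the poles, and set
$$\nu_t:=(1-t)\sigma+\tfrac t2(\delta_++\delta_-),\qquad f_t(Y):=(1-|Y|^2)^3\int(1-Y\cdot\hat x)^{-6}\,d\nu_t .$$

\begin{lemma}\label{lem:limit}
As $\rho\to0$, $\Psi-f_t\to0$ in $\mathcal C^\infty_{\rm loc}$ of the unit ball, uniformly in $t$.
\end{lemma}

\begin{proof}
The normalized volume of $K$ converges weakly to $\nu_t$, so $\omega/m-f_t\to0$ in this sense by \eqref{eq:sphere}.

Write \eqref{eq:system} as $\mathcal F(Y,v,\tau)=0$ and keep $Y$ in a compact set. The map $\mathcal F$ is smooth, its derivatives are bounded independently of $K$ for bounded $(v,\tau)$, and $\partial_{(v,\tau)}\mathcal F$ is uniformly invertible along the solution. Since $J'(U_Y)h=2\int_KU_Y^2h$, every $Y$-derivative of $\mathcal F(Y,0,0)$ is $O(m^{2/3})$. So is $(v,\tau)$, by the proof of Lemma \ref{lem:reduction}. Implicit differentiation and induction show that every derivative of $(v,\tau)$ is $O(m^{2/3})$. In Euclidean notation,
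$$\tfrac23(\Phi-\omega)=2\int_KU_Y^2v+\tfrac12\|v\|^2-\int_{\R^6}Q_\Omega\big(U_Yv^2+\tfrac13v^3\big).$$
Hence $\Phi-\omega$ and each of its derivatives are $O(m^{4/3})$.
\end{proof}

Since $O(3)\times O(2)$ acts irreducibly on $\R^{3\times2}$, the quadratic Taylor term of $\Psi$ at $0$ has the form $\alpha|y|^2+\beta w^2$.

\begin{lemma}\label{lem:tuning}
For small $\rho$ one can choose $t=t_\rho$, with $t_\rho\to\frac17$, so that $\alpha=0$ and $\beta<0$.
\end{lemma}

\begin{proof}
The quadratic term of $f_t$ is $\frac12(1-7t)(|y|^2-6w^2)$. Let $u:=u_Y|_{Y=0}$, which is a critical point of $J$ because $\Psi$ is even. For fixed $\rho$, dominated convergence and the uniform contraction show that $u$ and $J''(u)$ depend continuously on $t$. Hence so do $\partial_Yu_Y|_{Y=0}$ and $\alpha$. Lemma \ref{lem:limit} and the intermediate value theorem give $t_\rho\to\frac17$ with $\alpha=0$.

Suppose that $\beta\geq0$. Under the antipodal map of $\Sp^6$, $u$ is even and the derivatives $\partial_Yu_Y|_{Y=0}$ are odd. By Lemma \ref{lem:reduction}$(c)$, $J''(u)\geq0$ on the span of these derivatives. As $\rho\to0$, $J''(u)$ converges in norm to the form $\int(|\nabla h|^2-6h^2)$. This form is coercive on the odd functions orthogonal to $T_{(0,1)}$, the space of spherical harmonics of degree one. So, for small $\rho$, the splitting in Lemma \ref{lem:reduction}$(c)$ gives $J''(u)\geq0$ on all odd functions.

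We now test with the odd functions $u\hat x_i$, in the manner of Hersch \cite{h}. Using $\sum_i|\nabla(u\hat x_i)|^2=|\nabla u|^2+6u^2$ and $J'(u)u=0$, we find
$$\sum_{i=1}^7J''(u)[u\hat x_i,u\hat x_i]=\int_{\Sp^6}\big(|\nabla u|^2+12u^2-12Q_\Omega u^3\big)=-\int_{\Sp^6}|\nabla u|^2.$$
This is negative, since no nonzero constant solves the equation. We have reached a contradiction.
\end{proof}

From now on $t=t_\rho$, so that $\Psi\to f:=f_{1/7}$. To study $f$ we compute the moments $\mu_n(y):=\int(x\cdot y)^{2n}d\sigma$; the odd moments vanish.

By invariance we may take $y$ diagonal, with entries $y_1,y_2$. Put $s_\pm:=(y_1\pm y_2)/\sqrt2$, so that $s_+^2+s_-^2=|y|^2$. The matrix $\sqrt2\,x$ consists of the first two columns of the rotation given by a uniformly distributed unit quaternion $(q_0,q_1,q_2,q_3)$. Therefore
$$x\cdot y=s_+(q_0^2-q_3^2)+s_-(q_1^2-q_2^2)=s_+\zeta\cos\phi_++s_-(1-\zeta)\cos\phi_-,$$
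where $\zeta\in[0,1]$ and $\phi_\pm\in[0,2\pi]$ are independent and uniform. Let $c_k:=4^{-k}\binom{2k}k$, the mean of $\cos^{2k}$. The beta integral gives $(2n+1)\mu_n=\sum_kc_kc_{n-k}s_+^{2k}s_-^{2n-2k}$, that is,
\begin{equation}\label{eq:moments}
\sum_{n\geq0}(2n+1)\mu_n(y)T^n=\big[(1-s_+^2T)(1-s_-^2T)\big]^{-1/2}.
\end{equation}
For fixed $|y|>0$, the derivative of the right-hand side with respect to $s_+^2s_-^2$ is
$$-\tfrac12T^2\big[(1-s_+^2T)(1-s_-^2T)\big]^{-3/2},$$
whose coefficients of order $n\geq2$ are negative. So, if $y\neq0$ is a critical point of $\mu_2$ or of $f(\cdot,w)$ on the sphere of radius $|y|$, then $(s_+,s_-)$ is a critical point of $s_+^2s_-^2$ on a circle. By \eqref{eq:moments} this leaves two cases:
\begin{equation}\label{eq:cases}
\text{(I)}\quad s_+s_-=0,\quad\mu_n=\frac{c_n|y|^{2n}}{2n+1};\qquad\qquad\text{(II)}\quad s_+^2=s_-^2,\quad\mu_n=\frac{2^{-n}|y|^{2n}}{2n+1}.
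\end{equation}

\begin{lemma}\label{lem:f}
The only critical point of $f$ is $Y=0$.
\end{lemma}

\begin{proof}
Let $I:=\int(1-Y\cdot\hat x)^{-7}d\nu_{1/7}$ and $\vec I:=\int\hat x\,(1-Y\cdot\hat x)^{-7}d\nu_{1/7}$. The equation $\nabla f(Y)=0$ reads $(1-|Y|^2)\vec I=(I-Y\cdot\vec I)Y$, which forces $\vec I=IY$. Expanding in series, $7I=7+F+G$, where $F$ and $G$ are the sums over $n\geq1$ of
$$F_n:=6\binom{2n+6}6\mu_n(y),\qquad G_n:=\binom{2n+6}6w^{2n}.$$
Taking the scalar product of $\vec I=IY$ with $(0,w)$ and with $(y,0)$, we obtain
\begin{align}
w\neq0&\ \Longrightarrow\ F+G=\sum_{n\geq1}\frac{2n+7}{2n+1}G_n\ \Longrightarrow\ 0<F\leq2G,\label{eq:w}\\
y\neq0&\ \Longrightarrow\ F+G=\sum_{n\geq1}k_nF_n,\qquad k_n:=\frac{2n+7}{2n+1}\,\frac{\mu_{n+1}}{|y|^2\mu_n}.\label{eq:y}
\end{align}
Suppose that $y\neq0$. In case (II), $k_n=\frac{2n+7}{4n+6}<1$, which contradicts \eqref{eq:y}. In case (I),
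$$k_n=1+\frac{6n+1}{(2n+2)(2n+3)}\in(1,\tfrac32),$$
so $0<G<\frac12F$. Then $w\neq0$, and this contradicts \eqref{eq:w}. Hence $y=0$. Now $F=0$, and \eqref{eq:w} gives $w=0$.
\end{proof}

\begin{lemma}\label{lem:noescape}
Let $\rho\to0$ along a sequence, and let $u$ be corresponding positive solutions with $J(u)\to c_\infty$. Then, eventually, $u=u_Y$ for a critical point $Y$ of $\Psi$, and $Y\to0$.
\end{lemma}

\begin{proof}
We have $\int Q_\Omega u^3=\|u\|^2\to S^3$. By Sobolev's inequality, $\int_{\R^6}u^3\to S^3$ and $\int_Ku^3\to0$. Minimizing sequences for $S$ are compact up to translations and dilations \cite{l}, and the positive minimizers are multiples of bubbles \cite{t}. So (B2) gives $u=U_z+v$ with $v\in T_z^\perp$ and $\|v\|\to0$, whence $\omega(z)\to0$. By Lemma \ref{lem:reduction}, $u=u_z$, $D\Phi(z)=0$, and
\begin{equation}\label{eq:almost}
|D\omega(z)|=o(\omega(z)).
\end{equation}
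By Lemmas \ref{lem:limit} and \ref{lem:f}, it remains to show that $z=(\xi,\eps)$ stays in a compact subset of $\HH$. Using the symmetry $w\mapsto-w$ we may assume that $|z|\leq1$. Suppose then that $\eps\to0$. We pass to subsequences freely.

By \eqref{eq:shrink} and \eqref{eq:almost}, $\xi$ is within $2\eps$ of a bounded component $K'$ of $K$. This component is a union of balls of radius $\asymp\varrho$ around a core of dimension $j$. The core is $M$ (with $j=3$, $\varrho=\rho$) or $\{0\}$ (with $j=0$, $\varrho=\rho^{1/2}$). In both cases $\varrho^{6-j}\asymp m$. As in Lemma \ref{lem:ps}, $\omega(z)\to0$ forces $\varrho/\eps\to0$.

Let $x_0$ be the point of the core nearest to $\xi$, so that $|\xi-x_0|\leq3\eps$. Lebesgue measure on $(K'-x_0)/\eps$, multiplied by $(\eps/\varrho)^{6-j}$, converges vaguely to a positive multiple of $j$-dimensional measure on a $j$-dimensional linear subspace $\Pi$. It gives mass $O(s^j)$ to $B_s(0)$ for $s\geq1$, while $U_{z'}^3$ and its derivatives in $z'$ decay like $|x|^{-12}$. Therefore
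$$(\eps/\varrho)^{6-j}\,\omega\big((x_0,0)+\eps z'\big)\longrightarrow\omega_\Pi(z'):=C\int_\Pi U_{z'}^3\qquad\text{in }\mathcal C^1_{\rm loc}(\HH),$$
because the other components of $K$ contribute only $(\eps/\varrho)^{6-j}O(m\eps^6)\to0$. By \eqref{eq:almost}, the limit of $z'=((\xi-x_0)/\eps,1)$ is a critical point of $\omega_\Pi$. But $\omega_\Pi$ is positive and homogeneous of degree $j-6\neq0$, so it has no critical point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
It suffices to find $b>c_\infty$ such that, for all small $\rho$, there are at most three positive solutions with energy at most $b$. If there were no such $b$, Lemma \ref{lem:noescape} would give a sequence $\rho\to0$ for which $\Psi$ has four distinct critical points tending to $0$. We show that this is impossible.

The quartic Taylor term of $f$ at $0$ is
$$H(Y)=126\int(Y\cdot\hat x)^4d\nu_{1/7}-6|Y|^4=18\big(h(y)+w^4-\tfrac13|Y|^4\big),\qquad h:=6\mu_2 .$$
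By \eqref{eq:cases}, the only critical values of $h$ on the unit sphere are $\frac9{20}$ and $\frac3{10}$. Write
$$\Psi(Y)=\Psi(0)+\beta w^2+H(Y)+\mathcal R(Y).$$
Since $\alpha=0$ and $\Psi$ is even, the derivatives of $\mathcal R$ of order at most three vanish at $0$. Those of order four tend to $0$ as $(\rho,Y)\to0$, by Lemma \ref{lem:limit}. As $\mathcal R$ is even in $y$ and in $w$, it follows that
$$\nabla_y\mathcal R=o(|y|\,|Y|^2),\qquad\partial_w\mathcal R=o(|w|\,|Y|^2).$$

Suppose that $Y\to0$ are critical points with $y\neq0$. Along a subsequence, $y/|y|\to e$ and $|y|^2/|Y|^2\to s\in[0,1]$. Dividing $\nabla_y\Psi=0$ by $|y||Y|^2$ gives $s\nabla h(e)=\frac43e$ in the limit. So $e$ is a critical point of $h$ on the unit sphere and $s\,h(e)=\frac13$. Since $s\leq1$, we must have $h(e)=\frac9{20}$ and $s=\frac{20}{27}$. Thus $w^2/|Y|^2\to\frac7{27}$ and, as $\beta<0$,
$$0=\frac{\partial_w\Psi}{w|Y|^2}=\frac{2\beta}{|Y|^2}+72\Big(\frac7{27}-\frac13\Big)+o(1)<0,$$
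a contradiction.

So the four critical points eventually lie on the axis $y=0$. There $\partial_w^4\Psi>0$ in a fixed neighborhood of $0$, because $H(0,w)=12w^4$. By Rolle's theorem, $\partial_w\Psi(0,\cdot)$ has at most three zeros in that neighborhood. This completes the proof.
\end{proof}

\section{Negative $\lambda$ and symmetric sets}\label{sec:other}

For $\lambda\in(-\Lambda_\Omega,0]$, the formula $\|u\|_\lambda^2:=\|u\|^2+\lambda\int_\Omega u^2$ defines an equivalent norm on $E$. The energy functional of \eqref{eq:problem} is $J_\lambda(u):=\frac12\|u\|_\lambda^2-\frac1p\int Q_\Omega|u|^p$.

\begin{proof}[Proof of Theorem \ref{thm:other}]
$(i)$: Let $s:=\inf\{\|u\|_\lambda^2:\int Q_\Omega|u|^p=1\}>0$. By \cite[Lemma 1.1]{bn}, this infimum is smaller than $S$ even among functions supported in $\Omega$. Let $u_k\rightharpoonup u$ be a minimizing sequence that converges a.e., and let $t:=\int Q_\Omega|u|^p$. The Brezis--Lieb lemma \cite{bl}, applied on $\Omega$ and on $K$, gives $\int Q_\Omega|u_k-u|^p\to1-t$. Since $u_k\to u$ in $L^2(\Omega)$,
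$$s=\|u\|_\lambda^2+\lim\|u_k-u\|^2\geq s\,t_+^{2/p}+S\,(1-t)_+^{2/p}.$$
As $0<s<S$ and $2/p<1$, this forces $t=1$. So $u$ and $|u|$ are minimizers, and $s^{1/(p-2)}|u|$ is a least energy solution. It is positive, as in Section \ref{sec:reduction}.

$(ii)$: By the principle of symmetric criticality we may work in the space of $G$-invariant functions. A Palais--Smale sequence $(u_k)$ is bounded, because $J_\lambda(u)-\frac1pJ_\lambda'(u)u=\frac1N\|u\|_\lambda^2$. Along a subsequence, $u_k\rightharpoonup u$ and, by \cite[Lemma I.1]{l}, $|u_k-u|^p\,dx$ converges vaguely to a finite, purely atomic measure. This measure is $G$-invariant, so it has no atom in $\overline\Omega$. Hence $u_k\to u$ in $L^p(\Omega)$. Dropping the integral over $K$, which has a favorable sign, we get
$$\|u_k-u\|_\lambda^2\leq\big(J_\lambda'(u_k)-J_\lambda'(u)\big)(u_k-u)+\int_\Omega\big(|u_k|^{p-2}u_k-|u|^{p-2}u\big)(u_k-u)\to0.$$
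So the Palais--Smale condition holds. The functional is even, vanishes at $0$, and has a positive lower bound on a small sphere. It tends to $-\infty$ on each $n$-dimensional space of invariant functions supported in $\Omega$. By the symmetric mountain pass theorem in the form \cite[Theorem 2.4]{bbf}, it has at least $n$ pairs of nontrivial critical points, and $n$ is arbitrary.
\end{proof}

\end{document}
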